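\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Ne}{\mathcal{N}_{e}}
\newcommand{\Pz}{\mathcal{P}_{\zeta}}

\begin{document}

\title{\textbf{Long inflation from the no-boundary measure\\with one Galileon field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a canonical inflaton, the no-boundary wave function favors the shortest period of inflation. The degeneracy of many fields can reverse this preference, but about $m^{-2}\sim10^{12}$ fields are needed. We show that one field is enough if it has a cubic Galileon interaction. For constant couplings we find the no-boundary instanton and its weight in closed form, with the full gravitational backreaction. For slowly varying couplings we prove that the measure on these instantons is peaked at a finite number of $e$-foldings, which can be made arbitrarily large. No degeneracy factor, volume weighting or eternal inflation is involved. In an example with a sub-Planckian field range and $n_s\simeq0.968$, the peak lies at about $180$ $e$-foldings.
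\end{abstract}

\section{Introduction}
\label{sec_Intro}

Inflation accounts for the size and flatness of our universe only if it lasts long enough, and its duration is set by the initial state. The no-boundary wave function of Hartle and Hawking \cite{HH} is a natural candidate for that state. It is evaluated on regular complex solutions, the fuzzy instantons, and it assigns a probability to each instanton that becomes classical \cite{HHH}. For a canonical inflaton this probability is largest for histories that begin just before inflation ends. Maldacena \cite{Mal} expressed the difficulty in observable terms: each additional $e$-folding costs a factor $e^{-2/\Pz}\sim e^{-10^{9}}$, where $\Pz$ is the scalar power spectrum.

Hwang, Kim, Lee, Sahlmann and Yeom \cite{HKLSY} showed that this suppression can be overcome without changing the probability rule. With $N_f$ fields of mass $m$, the volume of field space competes with the action, and long inflation is preferred when $N_f\gtrsim m^{-2}\sim10^{12}$. They asked whether other potentials or couplings could lower this number. Other known approaches are to
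\begin{itemize}
\item remove the short histories, using the classicality cutoff \cite{Lukas}, a second and heavier field \cite{HKY}, or the allowability of complex metrics \cite{LQ}. The weight then still falls with the number of $e$-foldings. In \cite{HKY}, a narrow strip of more probable short histories must also be disregarded;
\item begin near the Planck density, or on an unbounded plateau \cite{HY};
\item weight histories by their volume \cite{HHH}, which leads to eternal inflation, or change how amplitudes are normalized \cite{Abdalla};
\item give the graviton a mass of order the Hubble rate \cite{SYZ}, or replace the three-sphere by a three-torus \cite{Godet}.
\end{itemize}

In this article we keep the three-sphere, the massless graviton and the usual probability rule, and we reduce the number of fields to \textit{one}. The new ingredient is a cubic Galileon interaction \cite{NRT}. It is known from kinetic gravity braiding \cite{DPSV} and G-inflation \cite{KYY} that such a field can roll stably without losing energy. We find that this motion extends to a regular no-boundary instanton, with weight
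\begin{equation}
\ln|\Psi|^{2}=\frac{24\pi^{2}}{E}\arctan\frac{E}{V},
\label{eq_intro}
\end{equation}
where $V$ is the potential and $1/E$ measures the Galileon coupling. Since the field rolls through the maximum of this function at finite speed, \textit{the most probable history can begin arbitrarily long before inflation ends}. The peak comes from the action itself, and it lies in the interior of the classical ensemble at low curvature.

Section~\ref{sec_nb} recalls the no-boundary measure and its preference for short inflation. In Section~\ref{sec_G} we construct the Galileon instantons, examine their fluctuations, derive the distribution of $e$-foldings and compare with observations. Section~\ref{sec_Conclusion} discusses the limits of the result.

\section{No-boundary wave function}
\label{sec_nb}

We use units with $8\pi G=\hbar=1$ and the minisuperspace metric
\begin{equation}
ds^{2}=-N^{2}dt^{2}+a^{2}d\Omega_{3}^{2}.
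\end{equation}
In the steepest-descent approximation, $\Psi[b,\chi]$ is a sum of terms $e^{iS}$. Here $S$ is the action of a complex solution that is regular at the South Pole $a=0$ and ends at real values $a=b$, $\phi=\chi$. The solution describes a classical history if
\begin{equation}
|\nabla\,\mathrm{Im}\,S|\ll|\nabla\,\mathrm{Re}\,S|,
\label{eq_class}
\end{equation}
and its weight is then $e^{-2\,\mathrm{Im}\,S}$ \cite{HHH}. As usual, we admit only saddles around which fluctuations are suppressed, so that quantum field theory in curved space is recovered \cite{HalHar}.

Following \cite{Mal}, we evaluate $\Psi$ on the surface $\chi=\phi_r$ where the inflationary stage ends, and regard it as a function of $b$. Let $b_0$ be a fixed radius of a few Hubble lengths, and put $\Ne=\ln(b/b_0)$. The measure is
\begin{equation}
dP[\Ne]\propto e^{-2\,\mathrm{Im}\,S[b,\phi_r]}\,d\Ne .
\label{eq_measure}
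\end{equation}
As in \cite{HKLSY}, we keep only the exponent.

For a canonical field in slow roll, the exponent is $24\pi^{2}/V$, evaluated where the history begins. Hence \cite{Mal}
\begin{equation}
\frac{d\ln P}{d\Ne}\simeq-\frac{2}{\Pz}.
\label{eq_pressure}
\end{equation}
The two sides are related because $\dot\phi^{2}$ fixes both the rate at which energy is lost and the size of the curvature fluctuations. The degeneracy factor of \cite{HKLSY} has a logarithm of order $N_f$, so that $N_f$ must be as large as the exponent it competes with. We will instead change Equation~\eqref{eq_pressure}.

\section{No-boundary measure in G-inflation}
\label{sec_G}

\subsection{No-boundary wave function of a Galileon field}

We take Einstein gravity with one scalar field of the type studied in \cite{DPSV,KYY},
\begin{equation}
S=\int d^{4}x\sqrt{-g}\left[\frac{R}{2}-X-V(\phi)-\gamma(\phi)X\Box\phi\right],
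\qquad X=-\frac12(\nabla\phi)^{2},
\label{eq_action}
\end{equation}
and write
\begin{equation}
\gamma=\frac{\sqrt{2/3}}{E},\qquad V>0,\quad E>0 .
\end{equation}
The field equations are of second order. The term $-X$ has the opposite sign to the canonical one, but the cubic term makes the fluctuations healthy on the rolling solutions that we will use.

Including the boundary terms for the Dirichlet problem \cite{DH}, the reduced action is
\begin{equation}
S=2\pi^{2}\int dt\left[-\frac{3a\dot a^{2}}{N}+3Na-\frac{a^{3}\dot\phi^{2}}{2N}-Na^{3}V
+\frac{\gamma a^{2}\dot a\dot\phi^{3}-\frac16\gamma' a^{3}\dot\phi^{4}}{N^{3}}\right],
\end{equation}
where a prime denotes $d/d\phi$. Set $N=1$ and $h=\dot a/a$. The momenta, divided by $2\pi^{2}$, are
\begin{equation}
p_a=a^{2}(-6h+\gamma\dot\phi^{3}),\qquad p_\phi=a^{3}J,\qquad
J=-\dot\phi+3\gamma h\dot\phi^{2}-\tfrac23\gamma'\dot\phi^{3}.
\label{eq_J}
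\end{equation}
The constraint and the scalar equation are
\begin{align}
3h^{2}+\frac{3}{a^{2}}&=V-\tfrac12\dot\phi^{2}+3\gamma h\dot\phi^{3}-\tfrac12\gamma'\dot\phi^{4},
\label{eq_constraint}\\
\frac{d}{dt}(a^{3}J)&=a^{3}F,\qquad F\equiv-V'+\gamma'h\dot\phi^{3}-\tfrac16\gamma''\dot\phi^{4}.
\label{eq_scalar}
\end{align}
The remaining Einstein equation follows from these when $\dot a\neq0$. On shell,
\begin{equation}
S=2\pi^{2}\int\left(p_a\,da+p_\phi\,d\phi\right).
\label{eq_onshell}
\end{equation}
We will use $a$ as the independent variable. The metric is then $-da^{2}/(ah)^{2}+a^{2}d\Omega_3^2$. It is regular at the South Pole, together with $\phi$, if $ah$ and $\phi$ are holomorphic functions of $a^{2}$ there and $(ah)^{2}=-1$ at $a=0$.

\subsection{Exact instantons for constant couplings}
\label{sec_exact}

Let $V$ and $E$ be constant. Then $a^{3}J$ is conserved, and it vanishes at the South Pole. Every regular solution therefore has $J=\dot\phi(3\gamma h\dot\phi-1)=0$. We return to the branch $\dot\phi=0$ in Section~\ref{sec_fluct}. On the \emph{rolling branch},
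\begin{equation}
\dot\phi=\frac{1}{3\gamma h}=\frac{E}{\sqrt6\,h},\qquad\qquad
h^{2}-\frac{E^{2}}{36h^{2}}=\frac V3-\frac1{a^{2}}\equiv\zeta .
\label{eq_rolling}
\end{equation}
At a real radius $b$, the negative root for $h^{2}$ is a Euclidean geometry and violates Equation~\eqref{eq_class}. The other root is
\begin{equation}
h^{2}=\frac12\left(\zeta+\sqrt{\zeta^{2}+\frac{E^{2}}{9}}\right).
\label{eq_h}
\end{equation}
At large $a$ it approaches de Sitter space, and the field advances by a fixed amount $c$ per $e$-folding:
\begin{equation}
H^{2}=\frac{V+\sqrt{V^{2}+E^{2}}}{6},\qquad\qquad
\frac{d\phi}{d\ln a}\to c\equiv\frac{E}{\sqrt6\,H^{2}} .
\label{eq_Hc}
\end{equation}

We now connect this root to the South Pole. Choose $b_0^{2}>12/V$. Let $\Gamma_0$ run along the imaginary axis from $a=0$ to $ib_0$, and then along a quarter circle to $b_0$. The full contour continues along the real axis to $b$. (Imaginary scale factors were used in a similar way in \cite{HertogHartle}.) On the imaginary axis $\zeta$ is real, and we take the square root and $h$ to be positive. The branch points of Equation~\eqref{eq_h} are at $a^{2}=3/(V\pm iE)$, inside the circle $|a|=b_0$. Thus $h$ is holomorphic and nonzero for $|a|\ge b_0$, and positive on the real axis there. Near the pole, $ah$ and $\dot\phi/a$ are holomorphic in $a^{2}$, and $ah\to i$. The solution is therefore regular. Fixing the additive constant in $\phi$ by $\phi(b)=\chi$ makes it exactly real and Lorentzian for $a\ge b_0$.

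To find its action, differentiate Equation~\eqref{eq_rolling}:
\begin{equation}
a^{3}\left(1+\frac{E^{2}}{36h^{4}}\right)\frac{dh}{da}=\frac1h .
\end{equation}
It follows that
\begin{equation}
p_a=a^{2}\left(-6h+\frac{E^{2}}{18h^{3}}\right)
=\frac{d}{da}\left[a^{3}\left(-2h+\frac{E^{2}}{54h^{3}}\right)\right]+\frac2h .
\label{eq_pa}
\end{equation}
The bracket vanishes at the pole and is real at $b$. Since $p_\phi=0$, we get $\mathrm{Im}\,S=4\pi^{2}\,\mathrm{Im}\int_0^b da/h$. We may subtract the constant $1/H$ from the integrand and extend the integral to $+\infty$, since both changes are real. The integrand is then $O(a^{-2})$, so the contour can be moved onto the ray $a=i\rho$:
\begin{equation}
-2\,\mathrm{Im}\,S=8\pi^{2}\int_0^\infty\left(\frac1H-\frac1h\right)d\rho
=8\pi^{2}\int_0^{1/H}\rho\;d\!\left(\frac1h\right).
\end{equation}
With $\eta=h^{-2}$, Equation~\eqref{eq_rolling} reads $\rho^{2}=\eta/(1-V\eta/3-E^{2}\eta^{2}/36)$. The substitution $V+E^{2}\eta/6=\sqrt{V^{2}+E^{2}}\cos\vartheta$ then gives
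\begin{equation}
-2\,\mathrm{Im}\,S=4\pi^{2}\int_0^{1/H^{2}}\frac{d\eta}{\sqrt{1-V\eta/3-E^{2}\eta^{2}/36}}
=\frac{24\pi^{2}}{E}\arctan\frac EV\equiv W(V,E).
\label{eq_W}
\end{equation}
This is Equation~\eqref{eq_intro}. It reduces to $24\pi^{2}/V$ as $E\to0$, and it decreases with both $V$ and $E$. It does not depend on $b$. Hence, although the field is rolling, all durations of inflation have the same weight.\footnote{The conjugate saddle gives the time-reversed history with the same weight. Other contours can reverse the sign of $W$, which also makes the tensor modes unsuppressed, or add multiples of $2\pi$ to $\vartheta$. In the second case they must cross the half-line of $\eta$ below the negative root of $1-V\eta/3-E^{2}\eta^{2}/36$. There $a^{2}<0$, so these contours are never allowable in the sense of Section~\ref{sec_fluct}. They are analogous to the repeated spheres discussed in \cite{Witten}.}

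\subsection{Allowability and fluctuations}
\label{sec_fluct}

We next check that this instanton is an acceptable saddle. We keep the couplings constant and take $E/V$ small, which is the regime required by observations.

\paragraph{Allowability}
By the criterion of Kontsevich, Segal and Witten \cite{KS,Witten}, a diagonal metric is allowable if the absolute values of the arguments of its entries add up to less than $\pi$. Consider a contour in the first quadrant of the $a$-plane, and let
\begin{equation}
\theta=\arg a,\qquad\omega=\arg h,\qquad\alpha=\arg(d\ln a).
\end{equation}
Equation~\eqref{eq_rolling} shows that $\mathrm{Im}\,h^{2}$ has the sign of $\mathrm{Im}\,a^{2}$, so $0\le\omega<\pi/2$. For the metric $-(d\ln a)^{2}/h^{2}+a^{2}d\Omega_3^{2}$ the criterion becomes
\begin{equation}
\omega+3\theta-\pi<\alpha<\omega-3\theta .
\label{eq_KSW}
\end{equation}

First follow the ray $\theta=\pi/20$, on which $\alpha=0$, up to $|a|^{2}=3/V$. For $E=0$ we have $2\omega=\arg(V/3-a^{-2})\ge\pi/2-\theta$ on this segment. So $\omega\ge9\pi/40>3\theta$, and Equation~\eqref{eq_KSW} holds. By continuity of $ah$, it also holds for small $E/V$.

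Then follow $\alpha=-3\theta-\alpha_0$, with a constant $0<\alpha_0\le\pi/5$, until $\theta=0$. The upper inequality holds because $\omega\ge0$, and the lower one because $6\theta+\alpha_0\le\pi/2$. On this segment $\ln|a|$ increases by
\begin{equation}
\int_0^{\pi/20}\cot(3\theta+\alpha_0)\,d\theta .
\end{equation}
This is less than $1/4$ at $\alpha_0=\pi/5$ and diverges as $\alpha_0\to0$, so every $b\ge b_0$ is reached. For small $E/V$ the curve passes on the same side of the branch point as $\Gamma_0$. It is therefore an allowable representation of our instanton.

\paragraph{Tensor modes}
The Galileon term does not affect tensor modes. With $d\tau=i\,dt$, and up to a boundary phase, the Euclidean action of a mode $q$ with $l\ge2$ is a positive multiple of
\begin{equation}
\int d\tau\left[a^{3}(\partial_\tau q)^{2}+l(l+2)\,a\,q^{2}\right].
\end{equation}
Take the regular solution with a real boundary value, multiply its equation by $\bar q$ and integrate. This shows that the on-shell action is unchanged if both squares are replaced by squared moduli. On an allowable contour, $a^{3}/d\tau$ and $a\,d\tau$ have positive real parts. Hence every tensor mode is suppressed.

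\paragraph{Scalar modes}
To leading order in $E/V$, the metric is $a=H^{-1}\cosh Ht$ and does not mix with $\delta\phi$. A normalized harmonic with amplitude $f$ has the action
\begin{equation}
S_2=\frac12\int dt\,a^{3}\left[A\dot f^{2}-B\,\frac{l(l+2)}{a^{2}}f^{2}\right],
\end{equation}
with $A=-1+6\gamma h\dot\phi$ and $B=-1+2\gamma(\ddot\phi+2h\dot\phi)$. On the rolling branch, with $s=\sinh Ht$,
\begin{equation}
A=1,\qquad\qquad B=\frac{s^{2}-2}{3s^{2}} .
\end{equation}
The imaginary $a$-axis is $s=iy$ with $y\ge1$. Note that $B>0$ both there and for real $a\ge b_0$. The mode equation is
\begin{equation}
(y^{2}-1)f_{yy}+4yf_y-l(l+2)\,\frac{y^{2}+2}{3y^{2}(y^{2}-1)}\,f=0 .
\end{equation}
It is hypergeometric in $y^{2}$. Define
\begin{equation}
\nu=\sqrt{\tfrac14+\tfrac23\,l(l+2)},\qquad\qquad k_\pm=\tfrac12\left(l+\tfrac12\pm\nu\right).
\end{equation}
The solution regular at the pole $y=1$ is
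\begin{equation}
f=y^{1/2-\nu}(y^{2}-1)^{l/2}\,{}_2F_1\!\left(k_-,k_-+\tfrac32;\,l+2;\,1-y^{2}\right).
\end{equation}
At large $y$, the connection formula gives $f\propto1+\mathrm{const}\cdot y^{-2}+\frac13K_l\,y^{-3}+\dots$, with real coefficients and
\begin{equation}
K_l=8\,\frac{\Gamma(k_++\frac32)\,\Gamma(k_-+\frac32)}{\Gamma(k_+)\,\Gamma(k_-)} .
\end{equation}
On the real section $y^{-3}=-is^{-3}$. The on-shell action is $\frac12a^{3}f\dot f$, so at late times
\begin{equation}
|\Psi|^{2}\propto\exp\left(-\frac{K_l}{H^{2}}f^{2}\right).
\end{equation}
Since $4k_+k_-=l(l-1)/3$, we have $K_l>0$ for all $l\ge2$. The mode $l=0$ is the shift of $\phi$, and the modes $l=1$ are de Sitter boosts of the background, which are gauge transformations. At large $l$, $K_l\simeq(l/\sqrt3)^{3}$, as in the Bunch--Davies state with sound speed $1/\sqrt3$.

\paragraph{The branch with a constant field}
For $\dot\phi=0$ we find instead $A=B=-1$. This saddle has the larger exponent $24\pi^{2}/V$, but every inhomogeneous scalar mode has an inverted Gaussian. Reversing the sign of the action would invert the tensor modes instead. The saddle thus fails the requirement of Section~\ref{sec_nb}, and we omit it. Keeping it would not restore a preference for short inflation in the two examples below. On this branch $\dot\phi\simeq V'/3H$, so the field either stays at rest or creeps away from the minimum of $V$, where its weight is largest.

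\subsection{Preference for large $e$-foldings}
\label{sec_slow}

Now let $V$ and $E$ be fixed functions of $x=\epsilon\phi$, positive and real analytic near an interval $[x_1,x_r]$. Put $\phi_r=x_r/\epsilon$, and choose $b_0^{2}>12/V$ throughout the interval. We regard $H$, $c$ and $W$ as functions of $x$, and define
\begin{equation}
\mathcal N(x)=\frac1\epsilon\int_x^{x_r}\frac{dx'}{c(x')} .
\end{equation}
We will prove the following statement. \emph{For sufficiently small $\epsilon$ and every $x\in[x_1,x_r]$, there is a regular classical instanton that ends at $\phi_r$ after $\Ne=\mathcal N(x)$ $e$-foldings, and}
\begin{equation}
\big|-2\,\mathrm{Im}\,S-W(x)\big|\le C\epsilon .
\label{eq_main}
\end{equation}
Here and below, $C$ denotes constants independent of $\epsilon$ and $x$. The ratio $E/V$ need not be small. The estimate needs care, because $\mathrm{Re}\,S\sim b^{3}$ is exponentially large in $1/\epsilon$.

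\paragraph{Solving the constraints}
Equations~\eqref{eq_J} and \eqref{eq_constraint} are algebraic equations for $h$ and $\dot\phi$. At $J=\epsilon=0$ they are solved by Equation~\eqref{eq_rolling}, where their Jacobian is
\begin{equation}
6h+\frac{\dot\phi^{2}}{h}=\frac6h\sqrt{\zeta^{2}+\frac{E^{2}}{9}} .
\end{equation}
This is bounded away from zero along the contour, uniformly in $b$. Near the pole we use the variables $ah$, $\dot\phi/a$ and $J/a$. After multiplying the constraint by $a^{2}$, the equations are polynomial in these variables and in $a^{2}$, with Jacobian $6i$ at $a=0$.

Put $j=b_0J/a$ on $\Gamma_0$ and $j=J$ on the real part of the contour. By the implicit function theorem, $h$ and $\dot\phi$ are holomorphic functions of $(x,j,\epsilon)$ in a neighborhood of uniform size. On the real part they are real for real arguments, and
\begin{equation}
\frac{\dot\phi}{h}=c(x)+O(a^{-2})+O(|j|)+O(\epsilon).
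\label{eq_speed}
\end{equation}

\paragraph{Existence}
A regular solution ending at $(b,x_b)$ satisfies
\begin{equation}
x(a)=x_b-\epsilon\int_a^b\frac{\dot\phi}{h}\,\frac{da'}{a'},\qquad\qquad
J(a)=\frac1{a^{3}}\int_0^a\frac{F}{h}\,a'^{2}\,da' .
\label{eq_fixed}
\end{equation}
Near the pole, the first integrand is $O(a')$ and the second is $O(a'^{3})$, so $j$ is bounded. The function $F$ and its derivatives with respect to $x$ and $j$ are $O(\epsilon)$.

Let $\bar x$ solve $d\bar x/d\ln a=\epsilon c(\bar x)$ on the real part, with $\bar x(b)=x_b$, and let $\bar x$ be constant on $\Gamma_0$. We consider all real $(b,x_b)$ for which $\bar x$ stays in a fixed interval slightly larger than $[x_1,x_r]$. Let $\ell$ be the distance along the contour to its endpoint, measured by $|da|/b_0$ on $\Gamma_0$ and by $d\ln a$ on the real part. Then $\ell\le C/\epsilon$. On continuous functions we use the norm
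\begin{equation}
\sup\;e^{-L\epsilon\ell}\big(|x-\bar x|+|j|\big).
\end{equation}
For fixed $L$, it is equivalent to the supremum norm uniformly in $\epsilon$.

In this norm, the first map in Equation~\eqref{eq_fixed} has Lipschitz constant at most $C/L$, because $\epsilon\int_0^\ell e^{L\epsilon\ell'}d\ell'\le e^{L\epsilon\ell}/L$. The second has Lipschitz constant at most $C\epsilon$ when $L\epsilon\le1$, because its kernel decays as $(a'/a)^{3}$. We choose $L$ large and then $\epsilon$ small, so that the sum is below $1/2$. By Equation~\eqref{eq_speed}, the maps move the point $(\bar x,0)$ by only $O(\epsilon)$. The contraction principle therefore gives a locally unique solution, depending smoothly on $(b,x_b)$, with
\begin{equation}
|x-\bar x|+|j|\le C\epsilon
\label{eq_close}
\end{equation}
along the whole contour. The argument also applies with a small disc in $a^{2}$ attached at the pole, using functions holomorphic in the disc. This proves regularity.

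Write $n=\ln b$. The gradient of $S$ with respect to $(n,\chi)$ is $2\pi^{2}(b\,p_a,\,p_\phi)$. By Equation~\eqref{eq_close}, its imaginary part is $O(\epsilon b^{3})$. Its real part is of order $b^{3}$ by Equation~\eqref{eq_pa}, since $h^{4}>E^{2}/36$ for $b\ge b_0$. Hence the classicality condition holds.

\paragraph{The weight}
The action obeys a Hamilton--Jacobi equation
\begin{equation}
\partial_nS+\mathcal H(n,\chi,p)=0,\qquad p=\partial_\chi S,\qquad\mathcal H=-2\pi^{2}b\,p_a .
\end{equation}
The function $\mathcal H$ is holomorphic in $p$ and real for real $p$. Varying Equations~\eqref{eq_J} and \eqref{eq_constraint} at fixed $a$ and $\phi$ gives $\dot a\,dp_a+\dot\phi\,dp_\phi=0$, so $\partial_p\mathcal H=\dot\phi/h$. Subtracting the complex conjugate of the Hamilton--Jacobi equation, we obtain
\begin{equation}
(\partial_n+v\,\partial_\chi)\,\mathrm{Im}\,S=0,\qquad
v=\frac12\int_{-1}^{1}\partial_p\mathcal H\big(n,\chi,\mathrm{Re}\,p+i\sigma\,\mathrm{Im}\,p\big)\,d\sigma .
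\end{equation}
The velocity $v$ is real, so $\mathrm{Im}\,S$ is \emph{exactly} constant along the curves $d\chi/dn=v$.

By Equations~\eqref{eq_speed} and \eqref{eq_close}, $v=c+O(b^{-2})+O(\epsilon)$. Gr\"onwall's inequality then shows that the curve through $(b_0e^{\mathcal N(x)},\phi_r)$ meets $b=b_0$ at $\epsilon\chi=x+O(\epsilon)$. At that point the contour is just $\Gamma_0$, and the solution is within $O(\epsilon)$ of the one in Section~\ref{sec_exact}. Its weight is therefore $W(x)+O(\epsilon)$, which proves Equation~\eqref{eq_main}.

\paragraph{The distribution of $e$-foldings}
The energy scale enters in a simple way. If $V$ and $E$ are multiplied by $\lambda$ and the metric by $1/\lambda$, the action is divided by $\lambda$. The measure on the rolling instantons is thus
\begin{equation}
dP[\Ne]\propto\exp\left(\frac{W(x)+O(\epsilon)}{\lambda}\right)d\Ne,\qquad\qquad\Ne=\mathcal N(x),
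\end{equation}
with an error uniform in $\lambda$.

Suppose that $W$ attains its maximum at a single interior point $x_0$, and put $\mathcal N_0=\mathcal N(x_0)$. Fix $\kappa>0$. The condition $|\Ne-\mathcal N_0|>\kappa\mathcal N_0$ defines a set of $x$ that does not depend on $\epsilon$. On this set, $W\le W(x_0)-4\Delta$ for some $\Delta>0$. On a neighborhood of $x_0$, $W\ge W(x_0)-\Delta$. Taking $\epsilon$ so small that the error in Equation~\eqref{eq_main} is at most $\Delta$, we conclude that
\begin{equation}
\mathrm{Prob}\big(|\Ne-\mathcal N_0|>\kappa\mathcal N_0\big)\le C\,e^{-\Delta/\lambda},
\qquad\quad
\mathcal N_0=\int_{x_0/\epsilon}^{\phi_r}\frac{\sqrt6\,H^{2}}{E}\,d\phi .
\label{eq_result}
\end{equation}
This is our main result. The preferred number $\mathcal N_0$ is finite and proportional to $1/\epsilon$, so it can exceed any required value. Lowering the energy scale makes the preference stronger. A prefactor that grows as a power of $b$ would not alter this conclusion as $\lambda\to0$.

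The simplest example has constant $E$ and $V=V_0+\frac12m^{2}\phi^{2}$, with $\epsilon=m$ and $\phi_r>0$. Then
\begin{equation}
W=W(0)-\frac{12\pi^{2}m^{2}}{V_0^{2}+E^{2}}\,\phi^{2}+O(\phi^{4}).
\end{equation}
The wave function selects the bottom of the potential, as it always does. Here, however, the field leaves the bottom at the finite speed $E/\sqrt6H$ and climbs to $\phi_r$.

\subsection{Cosmological viability}
\label{sec_viable}

In this subsection we work to leading order in the slow variation of the couplings. It is convenient to define
\begin{equation}
\delta=\frac{E^{2}}{36H^{4}}\in(0,1),\qquad\text{so that}\qquad
c=\sqrt{6\delta},\qquad W=\frac{8\pi^{2}}{H^{2}}\,\frac{\arctan\sqrt\delta}{\sqrt\delta}.
\end{equation}

\paragraph{Spectra}
Once spatial curvature is negligible, the curvature perturbation $\mathcal R$ has the action $\frac12\int z^{2}[\mathcal G\mathcal R'^{2}-\mathcal F(\nabla\mathcal R)^{2}]$ in conformal time. Equations~(17)--(20) of \cite{KYY}, evaluated on our background, give
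\begin{equation}
z=\frac{a\dot\phi}{H(1-\delta)},\qquad\mathcal G=1+\delta,\qquad\mathcal F=\frac{1-\delta}{3}.
\end{equation}
There is no ghost and no gradient instability, and the sound speed is subluminal. For $\delta\ll1$,
\begin{equation}
\Pz=\frac{\sqrt3\,H^{2}}{8\pi^{2}\delta},\qquad\mathcal P_T=\frac{2H^{2}}{\pi^{2}},\qquad r=\frac{16\,\delta}{\sqrt3}.
\end{equation}
The bound $r<0.036$ \cite{BK} requires $\delta<0.004$. In terms of the spectra, $W\simeq16/\mathcal P_T-1/(\sqrt3\,\Pz)$. Differentiating along the trajectory, we find that Equation~\eqref{eq_pressure} is replaced by
\begin{equation}
\frac{d\ln P}{d\Ne}\simeq\frac{1}{\Pz}\left(\frac{16\,n_T}{r}+\frac{1-n_s}{\sqrt3}\right).
\label{eq_newpressure}
\end{equation}
The spectra are evaluated where the history begins, and slow variation means $|n_T|\ll r$. Thus a red scalar tilt favors \emph{longer} inflation. It does so even for $n_T=0$, so the preference does not need a violation of the null energy condition.

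\paragraph{An example}
Take a constant potential and
\begin{equation}
E=E_0\sqrt{1+\phi^{2}/M^{2}},\qquad|\phi|\le\phi_r,\qquad\delta\ll1 .
\end{equation}
The weight is largest at $\phi=0$. After $n$ further $e$-foldings,
\begin{equation}
\phi=M\sinh\mu n,\qquad\delta=\delta_0\cosh^{2}\mu n,\qquad n_s=1-2\mu\tanh\mu n,
\end{equation}
where $\mu=\sqrt{6\delta_0}/M$. For constant $V$ we also have $W\simeq\mathrm{const}-4/(\sqrt3\,\Pz)$.

Choose $\mu=1/60$, $M=0.05$ and $\phi_r=M\sinh3\simeq0.5$. Let the pivot scale leave the horizon $60$ $e$-foldings before $\phi_r$, with $\Pz=2.1\times10^{-9}$ \cite{Planck}. This fixes $V\simeq4.7\times10^{-13}$ and $E_0\simeq3.2\times10^{-16}$, and gives
\begin{equation}
\mathcal N_0\simeq180,\qquad n_s\simeq0.968,\qquad r\simeq1.5\times10^{-5},\qquad
\ln\frac{P[\mathcal N_0]}{P[60]}\simeq+1.0\times10^{9}.
\end{equation}
The spectra agree with \cite{Planck,BK}, and the field stays below the reduced Planck scale. Throughout the range, $\Pz\lesssim3\times10^{-8}$, so inflation is far from eternal. The interaction scale $\gamma^{-1/3}=(3H\dot\phi)^{1/3}$ exceeds $18H$.

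\paragraph{The end of inflation}
So far, as in \cite{Mal}, we have not counted histories that begin beyond $\phi_r$. A slow-roll argument shows that they need not spoil the result. Replace $-X$ in Equation~\eqref{eq_action} by $(2\xi-1)X$, where $\xi(\phi)$ rises slowly from $0$ to $1$ beyond $\phi_r$. For any slowly varying speed with $0<\dot\phi\ll H$, choose the couplings so that
\begin{equation}
3\gamma H\dot\phi=1-\xi,\qquad\qquad V'=-3H\dot\phi\,\xi .
\end{equation}
Then $J=\xi\dot\phi$, and the slow-roll equation $3HJ=-V'$ holds. The fluctuations have $\mathcal G=1$ and $\mathcal F=(1+2\xi)/3$. The field therefore passes stably into ordinary canonical inflation.

This last stage may be the quadratic model of \cite{HKLSY}, whose classical histories begin only above a cutoff energy $V_c$ \cite{HHH}. Histories that begin beyond $\phi_r$ then have exponents of at most about $24\pi^{2}/V_c$. If the Galileon climbs from a region with $V,E\ll V_c$, then $W(x_0)$ is much larger than this, and the peak dominates those histories as well. Such a completion needs a long field excursion, and its observable spectra can be those of the canonical stage.

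\section{Discussions and conclusion}
\label{sec_Conclusion}

We have studied the no-boundary measure of a single scalar field with a cubic Galileon interaction. Its rolling instantons have the exact weight in Equation~\eqref{eq_W}. When the couplings vary slowly, the measure concentrates on a finite and arbitrarily large number of $e$-foldings, as expressed by Equation~\eqref{eq_result}. The number of fields needed for this preference is thereby lowered from the $10^{12}$ of \cite{HKLSY} to one. The suppression $-2/\Pz$ is a property of canonical slow roll, and the no-boundary condition does not require it.

The result has the following limits.
\begin{enumerate}
\item We have worked with saddle points, and have not derived the integration cycle of the path integral. The constant-field saddle is excluded by the usual condition on fluctuations. For varying couplings we have followed the family connected to the exact solution, and have not classified distant complex saddles.
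\item Allowability and the suppression of fluctuations were shown for constant couplings and small $E/V$, and the scalar modes were treated to leading order in that ratio. The numerical example and the exit from inflation rest on the slow-roll approximation.
\item The model is an effective theory around the rolling background. We do not know an ultraviolet completion for it.
\item The value of $\mathcal N_0$ is set by the couplings. If it is large, the predicted spatial curvature is unobservably small.
\end{enumerate}
If the observed perturbations were generated in the Galileon stage, the mechanism can be tested in principle. By Equation~\eqref{eq_newpressure}, longer histories are favored at those scales when $n_T>-r(1-n_s)/(16\sqrt3)$. This is incompatible with the canonical relation $n_T=-r/8$.

\begin{thebibliography}{99}
\bibitem{HH} J.~B.~Hartle and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 28}, 2960 (1983).
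\bibitem{HHH} J.~B.~Hartle, S.~W.~Hawking and T.~Hertog, Phys.\ Rev.\ Lett.\ {\bf 100}, 201301 (2008); Phys.\ Rev.\ D {\bf 77}, 123537 (2008).
\bibitem{Mal} J.~Maldacena, ``Comments on the no boundary wavefunction and slow roll inflation,'' arXiv:2403.10510.
\bibitem{HKLSY} D.~Hwang, S.~A.~Kim, B.-H.~Lee, H.~Sahlmann and D.~Yeom, ``No-boundary measure and preference for large $e$-foldings in multi-field inflation,'' arXiv:1207.0359.
\bibitem{Lukas} A.~Lukas, ``The no-boundary wave function and the duration of the inflationary period,'' arXiv:gr-qc/9409012.
\bibitem{HKY} D.~Hwang, S.~A.~Kim and D.~Yeom, ``No-boundary wave function for two-field inflation,'' arXiv:1404.2800.
\bibitem{LQ} J.-L.~Lehners and J.~Quintin, ``A small Universe,'' Phys.\ Lett.\ B {\bf 850}, 138488 (2024).
\bibitem{HY} D.~Hwang and D.~Yeom, ``Toward inflation models compatible with the no-boundary proposal,'' arXiv:1311.6872.
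\bibitem{Abdalla} A.~I.~Abdalla, S.~Antonini, R.~Bousso, L.~V.~Iliesiu, A.~Levine and A.~Shahbazi-Moghaddam, ``Consistent evaluation of the no-boundary proposal,'' arXiv:2602.02682.
\bibitem{SYZ} M.~Sasaki, D.~Yeom and Y.~Zhang, ``Hartle-Hawking no-boundary proposal in dRGT massive gravity: Making inflation exponentially more probable,'' arXiv:1307.5948.
\bibitem{Godet} V.~Godet, ``Inflation and topology from the no-boundary state,'' arXiv:2605.05317.
\bibitem{NRT} A.~Nicolis, R.~Rattazzi and E.~Trincherini, Phys.\ Rev.\ D {\bf 79}, 064036 (2009).
\bibitem{DPSV} C.~Deffayet, O.~Pujolas, I.~Sawicki and A.~Vikman, ``Imperfect dark energy from kinetic gravity braiding,'' arXiv:1008.0048.
\bibitem{KYY} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, ``G-inflation: inflation driven by the Galileon field,'' Phys.\ Rev.\ Lett.\ {\bf 105}, 231302 (2010), arXiv:1008.0603.
\bibitem{HalHar} J.~J.~Halliwell and J.~B.~Hartle, Phys.\ Rev.\ D {\bf 41}, 1815 (1990).
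\bibitem{DH} E.~Dyer and K.~Hinterbichler, ``Boundary terms and junction conditions for the DGP $\pi$-Lagrangian and galileon,'' arXiv:0907.1691.
\bibitem{HertogHartle} T.~Hertog and J.~Hartle, ``Holographic no-boundary measure,'' arXiv:1111.6090.
\bibitem{Witten} E.~Witten, ``A note on complex spacetime metrics,'' arXiv:2111.06514.
\bibitem{KS} M.~Kontsevich and G.~Segal, ``Wick rotation and the positivity of energy in quantum field theory,'' arXiv:2105.10161.
\bibitem{BK} BICEP/Keck Collaboration, Phys.\ Rev.\ Lett.\ {\bf 127}, 151301 (2021).
\bibitem{Planck} Planck Collaboration, Astron.\ Astrophys.\ {\bf 641}, A10 (2020).
\end{thebibliography}

\end{document}
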